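\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\uc}{\underline c}
\newcommand{\tr}{\operatorname{tr}}

\title{Necessary and Sufficient Conditions for the\\ Validity of Calibrated Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calibrated projection (Kaido, Molinari and Stoye, 2019) yields confidence intervals for functions of a parameter that is partially identified by moment (in)equalities. Its main theorem assumes a fixed number of moments, a fixed localization radius, and an eigenvalue bound on the moments' correlation matrix. We remove all three restrictions, after placing a floor under the critical level and adjusting the calibration near the boundary of the parameter space. The resulting conditions are exact. Consider smooth models of fixed dimension with $J_n$ moments whose envelope has a finite moment of order $q>2$. Let $\rho_n$ be the radius, $\kappa_n\gg\sqrt{\log J_n}$ the moment selection threshold, and $\uc_n$ the floor. The method is uniformly valid if and only if $\rho_n=o(\kappa_n)$ and
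\[
\rho_n^2\log J_n+n^{1/q}(\log J_n)^{2-1/q}=o(\sqrt n\,\uc_n).
\]
With finitely many moments and the eigenvalue bound, no floor is needed in these models, and the exact range is $\rho_n=o(\min\{\kappa_n,n^{1/4}\})$. Two examples show that the unadjusted interval can undercover under the assumptions of the original theorem.
\end{abstract}

\section{Introduction}

This paper determines when calibrated projection controls coverage. The method is due to Kaido, Molinari and Stoye (2019, KMS henceforth).\footnote{References to numbered items in KMS are to the arXiv version, 1601.00934.} It relaxes studentized sample moment conditions by a critical level $\hat c_n(\theta)$ and reports the range of $p'\theta$, or of a smooth function $f(\theta)$, over the resulting set. The level comes from bootstrapping linear programs that approximate the constraints on a box of radius $\rho/\sqrt n$ around $\theta$.

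Theorem 3.1 in KMS asserts uniform asymptotic validity without any condition on the geometry of the identified set. It has three limitations. The correlation matrix of nearly binding moments must have eigenvalues bounded away from zero, apart from specially paired inequalities. The number of moments is fixed. And $\rho$ is fixed, so the conservative distortion caused by the box does not vanish. KMS relax the first and third restrictions only under high level assumptions on the limit problem (their Assumptions E.6 and E.7).

Our first contribution is a validity theorem with none of these limitations. Correlations are arbitrary, the number of moments may be exponential in a power of $n$, the dimension of $\theta$ may grow, and $\rho$ may diverge. The calibration changes in two small ways. The critical level is not allowed to fall below a floor $\uc_n$, which may tend to zero, and the box is trimmed near the boundary of the parameter space.

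Our second contribution is a converse. In smooth models of fixed dimension, the restrictions that the theorem places on the radius and on the floor are necessary, with no gap of even a logarithmic factor. Each corresponds to a distinct source of undercoverage: moment selection that changes across the box, curvature of the moments, and rare events.

The analysis also corrects the original result. Theorem 3.1 in KMS fails as stated in a linear Gaussian model with a nuisance parameter on the boundary. It also fails in a quantile model in which the critical level is zero. The trimmed box repairs the first case and the floor repairs the second.

\textbf{Relation to existing literature.}
The leading alternative to projection is to profile a test statistic (Romano and Shaikh, 2008; Bugni, Canay and Shi, 2017), which Bei (2024) combines with local linearization. The closest work with many moments is Belloni, Bugni and Chernozhukov (2018). Their bootstrap results assume a polynomial minorant condition and an envelope with more than six moments, and their rate conditions involve an anti-concentration parameter of the bootstrap statistic. Their self-normalized critical value avoids these conditions by a union bound. Theorem \ref{thm:valid} justifies a bootstrap critical level with no minorant or anti-concentration assumption and any $q>2$. For linear systems with known bounds on the nuisance parameter, see Budanova and Mbakop (2026).

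Several ideas used here have precedents. Small additions to critical values appear in Andrews and Shi (2013). Radii that make a quadratic remainder negligible appear in Chernozhukov, Newey and Santos (2023). Our boundary and curvature examples adapt phenomena studied by Andrews (2000) and by Andrews and Mikusheva (2016). The simplest rare event example quantifies the one in Appendix E.3 of KMS.

Gaussian approximation with unrestricted covariance was recently sharpened by Chernozhukov, Chetverikov, Kato and Koike (2026) and by Lopes and Masini (2026). Under an envelope condition alone, the Kolmogorov bound in the former paper carries a factor $(\log n)^{1/2-1/q}$, which would leave a gap in our characterization. Lemma \ref{lem:clt} avoids that factor by working in a weaker metric. Like that paper, it uses the Gaussian part of an interpolation to control higher derivatives. Its smooth maximum and Lindeberg replacement follow Chatterjee (2005). Lemma \ref{lem:anti} is a scale-free anti-concentration bound of the kind studied by Vijaykumar (2026).

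\textbf{Structure of the paper.}
Section \ref{sec:method} defines the procedure, Section \ref{sec:results} states the results, and Section \ref{sec:concl} concludes. Appendix \ref{app:ass} lists the assumptions. Appendices \ref{app:valid} and \ref{app:nec} prove sufficiency and necessity, using lemmas from Appendix \ref{app:lem}.

\section{Detailed Explanation of the Method}\label{sec:method}

\subsection{Setup and Definition of $CI_n$}

The data $X_1,\dots,X_n$ are i.i.d.\ with law $P\in\cP_n$, and $\Theta=\prod_{k=1}^d[\underline\theta_k,\bar\theta_k]$. The model has $J_1$ moment inequalities and $J_2$ moment equalities. Entering each equality twice with opposite signs, and listing the inequalities first, gives
\[
\Theta_I(P)=\{\theta\in\Theta:E_P[m_j(X,\theta)]\le0,\ j=1,\dots,J\},\qquad J=J_1+2J_2.
\]
The moment functions, $J$, $d$ and $\Theta$ may depend on $n$. Let $\sigma_{P,j}(\theta)$ be the standard deviation of $m_j(X,\theta)$, and let $\bar m_{n,j}(\theta)$ and $\hat\sigma_{n,j}(\theta)$ be its sample mean and standard deviation. Put
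\[
\gamma_{P,j}=E_P[m_j]/\sigma_{P,j},\qquad D_{P,j}=\nabla_\theta\gamma_{P,j},\qquad g_{n,j}=\sqrt n\,\bar m_{n,j}/\hat\sigma_{n,j}.
\]
Throughout, $\|\cdot\|$ is the maximum norm and $z_\alpha=\Phi^{-1}(1-\alpha)$. Vector inequalities, and addition of a scalar to a vector, are coordinatewise. We take the suprema below to be measurable.

The target is a known map $f:\Theta\to\R^{d_f}$, $d_f\le d$, whose components satisfy $\|\nabla f_l(\theta)-\nabla f_l(\vartheta)\|_1\le M_f\|\theta-\vartheta\|$. Define
\begin{align}
\cC_n&=\{\theta\in\Theta:g_{n,j}(\theta)\le\hat c_n(\theta),\ j=1,\dots,J\},\\
CS_n&=\{y:\|y-f(\theta)\|\le2M_f\rho_n^2/n\text{ for some }\theta\in\cC_n\}.
\end{align}
For scalar $f$, let $CI_n$ be the smallest closed interval containing $CS_n$. For one or several projections, $M_f=0$ and $CS_n=f(\cC_n)$. For a fixed nonlinear $f$, the enlargement is $o(n^{-1/2})$ under our conditions.

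\subsection{Calibration of $\hat c_n(\theta)$}

Let $X_1^b,\dots,X_n^b$ be a nonparametric bootstrap sample with conditional law $P^*$, let $\hat D_{n,j}$ estimate $D_{P,j}$, and write
\[
\G^b_{n,j}(\theta)=n^{-1/2}\sum_{i=1}^n\bigl(m_j(X_i^b,\theta)-\bar m_{n,j}(\theta)\bigr)/\hat\sigma_{n,j}(\theta).
\]
Moments are selected by the hard threshold of Andrews and Soares (2010):
$\hat\cJ_n(\theta)=\{j:j>J_1\text{ or }g_{n,j}(\theta)\ge-\kappa_n\}$.
With $\cN_n(\theta)=\{\vartheta\in\Theta:\|\vartheta-\theta\|\le\rho_n/\sqrt n\}$, the trimmed box is
\begin{equation}\label{eq:box}
\Lambda_n(\theta)=\{\lambda:\|\lambda\|\le\rho_n,\ \vartheta+\lambda/\sqrt n\in\Theta\text{ for all }\vartheta\in\cN_n(\theta)\}.
\end{equation}
Equivalently, $|\lambda_k|\le\rho_n$ and
$-(\sqrt n(\theta_k-\underline\theta_k)-\rho_n)_+\le\lambda_k\le(\sqrt n(\bar\theta_k-\theta_k)-\rho_n)_+$ for each $k$. Finally, with $\max\emptyset=-\infty$,
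\begin{align}
T_n^b(\theta)&=\min_{\lambda\in\Lambda_n(\theta):\,\nabla f(\theta)\lambda=0}\ \max_{j\in\hat\cJ_n(\theta)}\bigl\{\G^b_{n,j}(\theta)+\hat D_{n,j}(\theta)\lambda\bigr\},\label{eq:Tb}\\
\hat c_n(\theta)&=\inf\{c\ge\uc_n:P^*(T_n^b(\theta)\le c)\ge1-\alpha\}.
\end{align}
The calibration in KMS has $\uc_n=0$ and imposes \eqref{eq:box} only for $\vartheta=\theta$. The two critical levels agree wherever theirs exceeds the floor and $\theta$ is at least $2\rho_n/\sqrt n$ from the boundary of $\Theta$. Each bootstrap draw still requires only linear programming.

\subsection{Choice of Tuning Parameters}

To see why a diverging radius is desirable, take the equalities $E[V_1-\theta_1]=E[V_2-a\theta_2]=0$, where $a>0$ and $V_1,V_2$ are independent with unit variance. At interior points, the limiting critical level for $\theta_1$ solves
\[
(2\Phi(c)-1)(2\Phi(c+a\rho)-1)=1-\alpha.
\]
It exceeds $z_{\alpha/2}$ for every finite $\rho$ and tends to $z_{\alpha/2}$ as $\rho\to\infty$. In smooth models with fixed $J$ and $d$, the results below justify the usual $\kappa_n=\sqrt{\log n}$ together with any $\rho_n=o(\sqrt{\log n})$ and any constant positive floor. A larger radius requires a larger selection threshold.

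\section{Theoretical Results}\label{sec:results}

\subsection{Asymptotic Validity of Inference}

The assumptions, stated in Appendix \ref{app:ass}, involve three sequences. The envelope of the centered, standardized moments has $L^q$ norm at most $B_n$, where $q>2$. Gradients are estimated at rate $\beta_n$. The local oscillation of the empirical processes and the studentization error are of order $\omega_n$. Define
\begin{equation}
L_n=d\log(J+d+1),\qquad r_n=B_nL_n^{1-1/q}n^{1/q-1/2},\qquad \delta_n=\omega_n+\rho_n\beta_n+\rho_n^2/\sqrt n.
\end{equation}

\begin{theorem}\label{thm:valid}
Let Assumptions \ref{as:mom}--\ref{as:osc} hold. Let $0<\alpha<1/2$, let $\uc_n\ge0$ be bounded, and let $\rho_n+\sqrt{L_n}=o(\kappa_n)$. Then
\begin{equation}\label{eq:cover}
\liminf_{n\to\infty}\inf_{P\in\cP_n}\inf_{\theta\in\Theta_I(P)}P\bigl(f(\theta)\in CS_n\bigr)\ge1-\alpha
\end{equation}
in each of the following cases.
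\begin{enumerate}[label=(\Roman*)]
\item $L_n(\delta_n+r_n)=o(\uc_n)$.
\item The eigenvalue and continuity conditions of Assumption \ref{as:eig} hold, $\kappa_n=o(\sqrt n)$, and $\delta_n\to0$. Here $\uc_n=0$ is allowed.
\end{enumerate}
\end{theorem}

Part (I) places no restriction on correlations. It covers single projections, joint projections and nonlinear functions, which are the three cases in KMS, and it needs no lower bound on $\nabla f$.

Consider the setting of KMS, with $J$, $d$ and $\rho$ fixed. Their Assumptions E.1, E.4 and E.5 imply Assumptions \ref{as:mom}--\ref{as:osc} with $B_n$ bounded and some $\beta_n,\omega_n\to0$; see their Lemmas H.10 and H.15 for the studentization and the bootstrap process. Hence \emph{their correlation assumption E.3 can be deleted at the price of an arbitrarily small constant floor}. Paired inequalities then need no special treatment.\footnote{In this setting any selection function $\varphi$ allowed by their Assumption E.2 may be used. Step 1 of the proof shows that $g_{n,j}/\kappa_n\to0$ uniformly for the relevant moments, so $\varphi$ adds only $o_P(1)$ to the error in \eqref{eq:bootlower}.}

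\subsection{Necessity of the Conditions}

Call a model \emph{regular} if it satisfies Assumptions \ref{as:mom}, \ref{as:grad} and \ref{as:reg}. In words, $B_n$ is bounded, the standardized moments are Lipschitz in $\theta$, and gradients are estimated at the usual rate. Call $CI_n$ \emph{valid} if \eqref{eq:cover} holds with $CI_n$ in place of $CS_n$ for every $f(\theta)=p'\theta$.

\begin{theorem}\label{thm:iff}
Fix $q\in(2,\infty)$ and $0<\alpha<1/2$. Suppose $\inf_n\rho_n>0$, $\rho_n+\kappa_n=o(\sqrt n)$, and $0\le\uc_n\le z_\alpha/2$.
\begin{enumerate}[label=(\Roman*)]
\item Fix $d\ge4$ and any sequence $J_n\ge4$, and let $\kappa_n/\sqrt{\log J_n}\to\infty$. Then $CI_n$ is valid in every regular model with these dimensions if and only if
\begin{equation}\label{eq:iff}
\rho_n=o(\kappa_n)\qquad\text{and}\qquad\frac{\rho_n^2\log J_n+n^{1/q}(\log J_n)^{2-1/q}}{\sqrt n}=o(\uc_n).
\end{equation}
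\item Let $\kappa_n\to\infty$. Then $CI_n$ is valid in every regular model satisfying Assumption \ref{as:eig} if and only if $\rho_n=o(\min\{\kappa_n,n^{1/4}\})$.
\end{enumerate}
\end{theorem}

Two special cases of part (I) are worth recording. With fixed $J$ and $\rho$, the valid floors are exactly those with $n^{1/q-1/2}=o(\uc_n)$. With a constant positive floor and fixed $\rho$, the method is valid exactly when $\log J_n=o(n^{(q-2)/(4q-2)})$. All counterexamples use the true gradients, so better gradient estimation cannot enlarge these ranges.

The next result concerns the procedure exactly as KMS define it.

\begin{proposition}\label{prop:kms}
Fix $\rho>0$ and $0<\alpha<1/2$, and use hard threshold selection. There are two models, each consisting of one distribution and satisfying Assumptions E.1--E.5 of KMS, in which $0\in\Theta_I(P)$ and the KMS interval for $\theta_1$ behaves as follows.
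\begin{enumerate}[label=(\Roman*)]
\item In a linear Gaussian model with $0$ on the boundary of $\Theta$, its probability of covering $0$ has upper limit below $1-\alpha$.
\item In a model with one median restriction, that probability tends to zero along odd $n$.
\end{enumerate}
\end{proposition}

The first example points to Lemma H.3 in KMS, which uses the box at the true parameter also for the bootstrap programs at neighboring points. The second points to Case 3 of their Lemma H.2, which infers a Lipschitz bound from asymptotic equicontinuity.

\section{Conclusion}\label{sec:concl}

With a floor and a trimmed box, calibrated projection is valid under arbitrary correlation among very many moments. For regular models of fixed dimension, \eqref{eq:iff} gives the exact range of radii and floors. When $d$ grows, our conditions are sufficient but we do not claim that they are necessary. We also have not studied thresholds $\kappa_n=O(\sqrt{\log J_n})$, or the version of the KMS procedure that merges paired inequalities and uses no floor.

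\section*{References}
{\small\begin{description}[itemsep=0pt,font=\normalfont]
\item Andrews, D. W. K. (2000). Inconsistency of the bootstrap when a parameter is on the boundary of the parameter space. \emph{Econometrica} 68, 399--405.
\item Andrews, D. W. K. and X. Shi (2013). Inference based on conditional moment inequalities. \emph{Econometrica} 81, 609--666.
\item Andrews, D. W. K. and G. Soares (2010). Inference for parameters defined by moment inequalities using generalized moment selection. \emph{Econometrica} 78, 119--157.
\item Andrews, I. and A. Mikusheva (2016). A geometric approach to nonlinear econometric models. \emph{Econometrica} 84, 1249--1264.
\item Bei, X. (2024). Local linearization based subvector inference in moment inequality models. \emph{Journal of Econometrics} 238.
\item Belloni, A., F. Bugni and V. Chernozhukov (2018). Subvector inference in partially identified models with many moment inequalities. arXiv:1806.11466.
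\item Bhattacharya, R. N. and R. Ranga Rao (1976). \emph{Normal Approximation and Asymptotic Expansions}. Wiley.
\item Budanova, S. and E. Mbakop (2026). Inference on linear programs via feasibility testing. arXiv:2610.25453.
\item Bugni, F., I. Canay and X. Shi (2017). Inference for subvectors and other functions of partially identified parameters in moment inequality models. \emph{Quantitative Economics} 8, 1--38.
\item Chatterjee, S. (2005). A simple invariance theorem. arXiv:math/0508213.
\item Chernozhukov, V., D. Chetverikov and K. Kato (2017). Detailed proof of Nazarov's inequality. arXiv:1711.10696.
\item Chernozhukov, V., D. Chetverikov, K. Kato and Y. Koike (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.
\item Chernozhukov, V., W. Newey and A. Santos (2023). Constrained conditional moment restriction models. \emph{Econometrica} 91, 709--736.
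\item Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. \emph{Annals of Mathematical Statistics} 23, 169--192.
\item Kaido, H., F. Molinari and J. Stoye (2019). Confidence intervals for projections of partially identified parameters. \emph{Econometrica} 87, 1397--1432.
\item Lopes, M. and R. Masini (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.
\item Romano, J. and A. Shaikh (2008). Inference for identifiable parameters in partially identified econometric models. \emph{Journal of Statistical Planning and Inference} 138, 2786--2807.
\item van der Vaart, A. and J. Wellner (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\item Vijaykumar, S. (2026). A scale-free density bound for Gaussian maxima. arXiv:2605.29066.
\end{description}}

\appendix

\section{Assumptions for Asymptotic Coverage Validity}\label{app:ass}

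Stochastic orders refer to the joint law of the sample and the bootstrap sample. The symbol $O_\cP$ indicates uniformity over $P\in\cP_n$ and $\theta\in\Theta_I(P)$. The constants $q$, $\bar M$ and $\epsilon$ do not depend on $n$ or $P$. Write
\[
\xi_j(X,\theta)=\frac{m_j(X,\theta)}{\sigma_{P,j}(\theta)}-\gamma_{P,j}(\theta),\qquad
\G_n(\theta)=n^{-1/2}\sum_{i=1}^n\xi(X_i,\theta),
\]
and $\mathfrak G^b_n(\theta)=n^{-1/2}\sum_i\{\xi(X_i^b,\theta)-\xi(X_i,\theta)\}$.

\begin{assumption}\label{as:mom}
All $\sigma_{P,j}$ are positive and finite on $\Theta$. For some $q\in(2,\infty)$ and $B_n\ge1$, $E_P\|\xi(X,\theta)\|^q\le B_n^q$ on $\Theta_I(P)$.
\end{assumption}

\begin{assumption}\label{as:grad}
For all $j$, $\|D_{P,j}(\theta)\|_1\le\bar M$ on $\Theta_I(P)$ and $\|D_{P,j}(\theta)-D_{P,j}(\vartheta)\|_1\le\bar M\|\theta-\vartheta\|$ on $\Theta$. Also, $\sup_{\vartheta\in\cN_n(\theta)}\max_j\|\hat D_{n,j}(\vartheta)-D_{P,j}(\vartheta)\|_1=O_\cP(\beta_n)$.
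\end{assumption}

\begin{assumption}\label{as:osc}
\[
\sup_{\vartheta\in\cN_n(\theta)}\Bigl\{\|\G_n(\vartheta)-\G_n(\theta)\|+\|\mathfrak G^b_n(\vartheta)-\mathfrak G^b_n(\theta)\|+\sqrt{L_n}\max_j\Bigl|\frac{\hat\sigma_{n,j}(\vartheta)}{\sigma_{P,j}(\vartheta)}-1\Bigr|\Bigr\}=O_\cP(\omega_n).
\]
\end{assumption}

The next assumption is used only in part (II) of each theorem. Its eigenvalue condition is Assumption E.3-1 in KMS.

\begin{assumption}\label{as:eig}
$J_1$, $J_2$ and $d$ are fixed and $B_n$ is bounded. For some $\epsilon>0$ and all $\theta\in\Theta_I(P)$, the $J_2$ equality moments and the inequality moments with $\gamma_{P,j}(\theta)\ge-\epsilon$ have a joint correlation matrix with eigenvalues at least $\epsilon$. For each equality, $m_j(x,\cdot)/\sigma_{P,j}(\cdot)$ is continuous.
\end{assumption}

The last assumption defines regular models. Lemma \ref{lem:reg} derives Assumption \ref{as:osc} from it.

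\begin{assumption}\label{as:reg}
$B_n$ is bounded and $\beta_n=\sqrt{L_n/n}$. Every $m_j(x,\cdot)/\sigma_{P,j}(\cdot)$ is Lipschitz for $\|\cdot\|$ with constant $F_P(x)$, where $E_PF_P^2\le\bar M$.
\end{assumption}

\section{Proof of Theorem \ref{thm:valid}}\label{app:valid}

Take any sequence $P_n\in\cP_n$, $\theta_n\in\Theta_I(P_n)$, and fix $\eta\in(0,1/2)$. It suffices to show that coverage is at least $1-\alpha-\eta-o(1)$. We write $P,\theta,L,\rho$ without subscripts and abbreviate ``with probability approaching one'' to w.p.a.1.

In both parts, $\delta_n+r_n\to0$. Choose $e_n\to0$ with $\delta_n+r_n=o(e_n)$ and, in part (I), $Le_n=o(\uc_n)$. Put
\[
S=\G_n(\theta),\qquad S^b=\mathfrak G_n^b(\theta),\qquad D_j=D_{P,j}(\theta),\qquad h_j=\sqrt n\gamma_{P,j}(\theta)\le0.
\]
Apply Lemma \ref{lem:clt} to $(\xi,-\xi)$ with $y=0$, both unconditionally and given the sample. The coordinate variances equal $1$ in the first case and are uniformly $1+o_P(1)$ in the second. Hence
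\begin{equation}\label{eq:size}
\|S\|+\|S^b\|=O_P(\sqrt L).
\end{equation}

\noindent\textbf{Step 1: Selection is stable across the box.}
For $\vartheta=\theta+\lambda/\sqrt n\in\cN_n(\theta)$, Assumptions \ref{as:grad} and \ref{as:osc} give
\begin{equation}\label{eq:expand}
\frac{\sqrt n\,\bar m_{n,j}(\vartheta)}{\sigma_{P,j}(\vartheta)}=S_j+h_j+D_j\lambda+v_j(\lambda),\qquad\sup_\lambda\|v(\lambda)\|=O_P(\delta_n).
\end{equation}
Let $R_n=\{\kappa_n(\rho+\sqrt L)\}^{1/2}$, so that $\rho+\sqrt L=o(R_n)$ and $R_n=o(\kappa_n)$. Define $\cJ=\{j:h_j\ge-R_n\}$. By \eqref{eq:size}, the right side of \eqref{eq:expand} is within $R_n$ of $h_j$ for all $j$ and $\lambda$, w.p.a.1. Therefore, w.p.a.1 and for all $\vartheta\in\cN_n(\theta)$,
\[
g_{n,j}(\vartheta)<0\quad(j\notin\cJ),\qquad|g_{n,j}(\vartheta)|\le4R_n\le\kappa_n\quad(j\in\cJ).
\]
Thus the constraints outside $\cJ$ hold throughout $\cN_n(\theta)$, and those in $\cJ$ are selected throughout it. If $\cJ=\emptyset$, then $\theta\in\cC_n$ w.p.a.1, so assume $\cJ\ne\emptyset$.

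\medskip\noindent\textbf{Step 2: One convex function bounds all nearby programs.}
Define the nonrandom objects
\begin{align*}
\Lambda&=\{\lambda:\theta+\lambda/\sqrt n\in\cN_n(\theta),\ \|\nabla f(\theta)\lambda\|\le M_f\rho^2/\sqrt n\},\\
T(z)&=\min_{\lambda\in\Lambda}\max_{j\in\cJ}(z_j+D_j\lambda).
\end{align*}
For $\lambda\in\Lambda$, Taylor's theorem gives $\|f(\theta+\lambda/\sqrt n)-f(\theta)\|\le\frac32M_f\rho^2/n$. So $f(\theta)$ is covered whenever $\theta+\lambda/\sqrt n\in\cC_n$ for some $\lambda\in\Lambda$.

Let $\vartheta\in\cN_n(\theta)$ and let $\lambda$ be feasible in the program for $T_n^b(\vartheta)$. Since $\theta\in\cN_n(\vartheta)$, definition \eqref{eq:box} gives $\theta+\lambda/\sqrt n\in\Theta$. Since $\nabla f(\vartheta)\lambda=0$, we also have $\|\nabla f(\theta)\lambda\|\le M_f\rho^2/\sqrt n$. Thus $\lambda\in\Lambda$.

By \eqref{eq:size} and Assumptions \ref{as:grad} and \ref{as:osc}, both $\|\G_n^b(\vartheta)-S^b\|$ and $\rho\max_j\|\hat D_{n,j}(\vartheta)-D_j\|_1$ are $O_P(\delta_n)$ uniformly on $\cN_n(\theta)$. Together with Step 1, this yields
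\begin{equation}\label{eq:bootlower}
\inf_{\vartheta\in\cN_n(\theta)}T_n^b(\vartheta)\ge T(S^b)-O_P(\delta_n).
\end{equation}
By Markov's inequality, uniformly in $c$ and $\vartheta\in\cN_n(\theta)$,
\begin{equation}\label{eq:bootprob}
P^*(T_n^b(\vartheta)\le c)\le P^*(T(S^b)\le c+e_n)+o_P(1).
\end{equation}

\noindent\textbf{Step 3: Part (I).}
Write $\Lambda=\{\lambda:H\lambda\le u\}$, where $H$ has at most $4d$ rows. We have $u\ge0$ because $0\in\Lambda$. By linear programming duality,
\[
T(z)=\max\Bigl\{\mu'z_\cJ-\nu'u:\ \mu,\nu\ge0,\ \textstyle\sum_j\mu_j=1,\ \sum_j\mu_jD_j+\nu'H=0\Bigr\}.
\]
The feasible set does not depend on $z$. The maximum is attained at a vertex, and a vertex is determined by its support, which has at most $d+1$ elements. Therefore
\[
T(z)=\max_{k\le N}\{(\mu^k)'z_\cJ-a_k\},\qquad a_k\ge0,\qquad N\le(J+4d)^{d+1},
\]
with probability vectors $\mu^k$. In particular $\log N=O(L)$, and the vector $W$ with coordinates $W_k=(\mu^k)'\xi_\cJ(X,\theta)$ satisfies $\|W\|\le\|\xi(X,\theta)\|$.

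Let $Z$ be centered Gaussian with the covariance of $S$, and let $F(t)=\Pr(T(Z)\le t)$. Because $a_k\ge0$, Lemma \ref{lem:anti} shows that $F$ is Lipschitz on $[\uc_n/2,\infty)$ with constant $O(L/\uc_n)=o(1/e_n)$. Set
\[
t_n=\inf\{t\ge\uc_n:F(t)\ge1-\alpha-\eta\}.
\]
Lemma \ref{lem:boot}, applied to $W$, gives
\[
P(T(S)\le t_n-e_n)=F(t_n)+o(1),\qquad P^*(T(S^b)\le t_n+e_n)=F(t_n)+o_P(1).
\]
If $t_n>\uc_n$, then $F(t_n)=1-\alpha-\eta$, and \eqref{eq:bootprob} shows that $\hat c_n\ge t_n$ on $\cN_n(\theta)$ w.p.a.1. If $t_n=\uc_n$, the same holds by definition.

Let $\lambda^*$ attain $T(S)$ and put $\vartheta^*=\theta+\lambda^*/\sqrt n$. We have $h_j\le0$ and $T(S)\le\|S\|=O_P(\sqrt L)$. Hence \eqref{eq:expand} and Assumption \ref{as:osc} give
\[
\max_{j\in\cJ}g_{n,j}(\vartheta^*)\le\bigl(T(S)_++O_P(\delta_n)\bigr)\bigl(1+O_P(\omega_n/\sqrt L)\bigr)\le T(S)_++e_n
\]
w.p.a.1. So $T(S)\le t_n-e_n$ implies $\vartheta^*\in\cC_n$, outside an event of vanishing probability. Since $F(t_n)\ge1-\alpha-\eta$, part (I) follows.

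\medskip\noindent\textbf{Step 4: Part (II).}
Let $I$ be $\cJ$ with only one copy of each equality. Since $R_n=o(\sqrt n)$, Assumption \ref{as:eig} eventually applies to these moments. Passing to a subsequence, we may assume that $I$ is constant and that the covariance of $S_I$ converges to a nonsingular $\Omega$. By Lyapunov's theorem, $S_I$ converges in law to $Z\sim N(0,\Omega)$. So does $S_I^b$ given the sample, in probability.

We use two standard facts (Bhattacharya and Ranga Rao, 1976, Sections 2--3). Weak convergence to a law with a density is uniform over convex Borel sets. And the probability that $Z$ lies within distance $e$ of the boundary of a convex set tends to zero with $e$, uniformly over such sets.

Let $\mathbb B=[-1,1]^I$. For $c\ge0$, let $K_c$ be the set of $z\in\R^I$ with $z_j\le c$ for inequalities and $|z_j|\le c$ for equalities. The set $A_c=K_c-D_I\Lambda$ is closed and convex, and $A_{c+e}=A_c+e\mathbb B$. Moreover, $T(S^b)\le c$ if and only if $S_I^b\in A_c$. Set
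\[
t_n=\inf\{c\ge0:\Pr(Z\in A_c)\ge1-\alpha-\eta\},
\]
which is bounded because $A_c\supseteq c\mathbb B$. By the two facts, the right side of \eqref{eq:bootprob} is at most $1-\alpha-\eta+o_P(1)$, uniformly over $0\le c<t_n$. Hence $\hat c_n\ge t_n$ on $\cN_n(\theta)$ w.p.a.1. With $t_n'=(1-e_n)t_n$, the same facts give
\[
P(S_I+e_n\mathbb B\subseteq A_{t_n'})\ge1-\alpha-\eta-o(1).
\]

Work on this event, intersected with the events $\sup_\lambda\|v(\lambda)\|\le e_n$ and $\hat\sigma_{n,j}/\sigma_{P,j}\ge1-e_n$ on $\cN_n(\theta)$ for all $j$, which hold w.p.a.1. Put $\tilde v_j=e_n$ for inequalities and $\tilde v_j=v_j$ for equalities. Then $\tilde v$ is continuous with values in $e_n\mathbb B$. So the correspondence
\[
\lambda\mapsto\{\lambda'\in\Lambda:S_I+\tilde v(\lambda)+D_I\lambda'\in K_{t_n'}\}
\]
on the compact convex set $\Lambda$ has nonempty convex values and a closed graph. Kakutani's theorem gives a fixed point $\lambda^*$. By \eqref{eq:expand}, $g_{n,j}(\theta+\lambda^*/\sqrt n)\le t_n'/(1-e_n)=t_n$ for all $j\in\cJ$. Thus $\theta+\lambda^*/\sqrt n\in\cC_n$. \qed

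\section{Proofs of Theorem \ref{thm:iff} and Proposition \ref{prop:kms}}\label{app:nec}

In a regular model with $r_n=O(1)$, Lemma \ref{lem:reg} gives $\delta_n=O(\rho_n^2/\sqrt n+r_n)$. For fixed $d$ and $J\ge2$ we have $L_n\asymp\log J$. Sufficiency in Theorem \ref{thm:iff} therefore follows from Theorem \ref{thm:valid}.

If \eqref{eq:iff} fails, then for some $K<\infty$ one of the following holds along a subsequence:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\kappa_n\le K\rho_n$;
\item $\uc_n\le K(\log J)^{2-1/q}n^{1/q-1/2}$;
\item $(\log J)^{2-1/q}n^{1/q-1/2}=o(\uc_n)$ and $\uc_n\le K\rho_n^2\log J/\sqrt n$.
\end{enumerate}
In each case we construct a regular model that undercovers along the subsequence. In all of them, $f(\theta)=\theta_1$, $0\in\Theta_I(P)$, $\hat D_n=D_P$, and $\Theta=[-1,1]^d$ unless stated otherwise. Duplicating a moment changes nothing, so it suffices to use at most $J_n$ moments.

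The centered moments in Sections \ref{sec:sel}--\ref{sec:curv} do not depend on $\theta$ and satisfy $\|\G_n^b\|=O_P(1)$. Taking $\lambda=0$ in \eqref{eq:Tb} then gives $\sup_\theta\hat c_n(\theta)=O_P(1)$. Restoring unselected moments can only increase $T_n^b$. Finally, $0\in CI_n$ implies that for every $e>0$ some $\theta\in\cC_n$ has $\sqrt n\theta_1\ge-e$.

\subsection{Moment Selection and the Boundary}\label{sec:sel}

Let $Z\sim N(0,I_2)$. For $i\in\{0,1\}$ define
\[
\Psi_i(z)=\min_{w\ge-i}\max\{z_1+w,z_2-w\}=\max\{z_1-i,(z_1+z_2)/2\}.
\]
Let $w_i(z)$ be the minimizer and $c_i$ the $1-\alpha$ quantile of $\Psi_i(Z)$. Each $\Psi_i(Z)$ has a continuous, strictly increasing distribution function. Since $(z_1+z_2)/2\le\Psi_1\le\Psi_0$ and the open set $\{\Psi_1<c_0<\Psi_0\}$ is nonempty, $z_\alpha/\sqrt2\le c_1<c_0$. The set
\[
\mathcal A=\{\Psi_0\le c_1\}\cup\{\Psi_0\le c_0,\ z_2\le c_0+1\}
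\]
is contained in $\{\Psi_0\le c_0\}$ and omits the nonempty open set $\{c_1<\Psi_0<c_0,\ z_2>c_0+1\}$. Hence we can fix $\eta>0$ with $\Pr(Z-5\eta\in\mathcal A)<1-\alpha$. Then fix $K_1$ such that
\[
\Pr\bigl(\Psi_i(Z)<c_i+\eta,\ |w_i(Z)|+\eta<K_1\bigr)>1-\alpha,\qquad i=0,1.
\]

\noindent\textbf{Case (a).} Here $\rho_n\to\infty$. Let $V_1,V_2,V_3$ be independent standard normal, $\varepsilon=K_1/\rho_n$, $M=2KK_1$, and
\[
m_1=V_1+\theta_1+\varepsilon\theta_2,\qquad m_2=V_2+\theta_1-\varepsilon\theta_2,\qquad m_3=V_3-M\theta_2.
\]
Write $u=\varepsilon\sqrt n\theta_2$ and $Z_n=\sqrt n(\bar V_1,\bar V_2)$. The following statements hold w.p.a.1, simultaneously for all $\theta\in\cC_n$ with $\sqrt n\theta_1\ge-\eta$.

The first two constraints give $u=O_P(1)$, so $\theta_2=o_P(1)$. The bootstrap step $w=\varepsilon\lambda_2$ therefore ranges over $[-K_1,K_1]$. The third constraint gives $u\ge-\eta$.

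The three bootstrap constraints have values $\G^b_{n,1}+w$, $\G^b_{n,2}-w$ and $\G^b_{n,3}-Mw/\varepsilon$. The choice $w=w_0(\G^b_{n,1},\G^b_{n,2})+\eta$ sends the third to $-\infty$ and shows that $\hat c_n(\theta)\le c_0+2\eta$. If $u>1$, then $M\sqrt n\theta_2>2\kappa_n$ and the third moment is not selected. The same choice with $w_1$ then shows that $\hat c_n(\theta)\le c_1+2\eta$.

Consequently $\max\{Z_{n,1}+u,Z_{n,2}-u\}\le c_i+4\eta$, where $i=1\{u>1\}$. As $u\ge-\eta$, this implies $Z_n-5\eta\in\mathcal A$. The coverage probability thus has upper limit below $1-\alpha$. This model satisfies Assumption \ref{as:eig}, so $\rho_n=o(\kappa_n)$ is necessary in both parts of Theorem \ref{thm:iff}.

\medskip\noindent\textbf{Proof of Proposition \ref{prop:kms}-(I).}
Keep only $m_1$ and $m_2$, with $\varepsilon=K_1/\rho$ and $\Theta=[-1,1]\times[0,1]$. Now $u\ge0$, and at the relevant points the box of KMS allows $w\in[-\min\{u,K_1\},K_1]$. Both choices of $w$ above remain feasible, and the argument applies unchanged. \qed

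\subsection{A Family of Nearly Singular Models}

Cases (b) and (c) use inequalities of the form
\begin{equation}\label{eq:family}
m_{\pm,i}=\pm\sqrt{1-s^2}\,(Y+M\theta_2)+\theta_1+U_i+\chi_i(t),\qquad t=(\theta_3,\theta_4)'.
\end{equation}
Here $0\le s\le1/2$, $M$ is a large constant, and $\chi_i(0)=0$. The $U_i$ are centered with variance at least $s^2$, and $Y$ is an independent random sign. Thus every $\sigma_{P,j}\ge1$. A subscript $n$ denotes $\sqrt n$ times a sample mean, and a superscript $b$ its centered bootstrap analog.

In each instance below, $\max_i(|U_{n,i}|+|U_i^b|)=O_P(1)$, the functions $\sqrt n\chi_i$ are uniformly bounded below, and
\[
\varepsilon_n:=\max_j(|\sigma_{P,j}-1|+|\hat\sigma_{n,j}-1|)=o_P(1).
\]
For all $\theta\in\cC_n$ and all $i$, the pair of constraints gives
\begin{equation}\label{eq:samp}
\sqrt{1-s^2}\,|Y_n+M\sqrt n\theta_2|+\sqrt n\theta_1+U_{n,i}+\sqrt n\chi_i(t)\le\hat c_n(\theta)+O_P(\varepsilon_n).
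\end{equation}
In particular, $\theta_2=o_P(1)$ uniformly over $\theta\in\cC_n$ with $\sqrt n\theta_1\ge-1$.

At such points the step $\lambda_2=-Y^b/M$ is available unless $|Y^b|>M\rho_n$. By Chebyshev's inequality, that event has $P^*$-probability at most $(M\rho_n)^{-2}$. Outside it,
\begin{equation}\label{eq:boot}
T_n^b(\theta)\le\Bigl(\min_{\|\ell\|\le\rho_n}\max_i\{U_i^b+\nabla\chi_i(t)\ell\}\Bigr)_++O_P(\varepsilon_n),
\end{equation}
provided $\chi\equiv0$ or $\|t\|\le1/2$. To see this, replace $\hat\sigma_{n,j}$ by $\sigma_{P,j}$ in $\G^b_{n,j}$ and use $\sigma_{P,j}\ge1$.

We also need maxima of groups of $N$ independent random signs $V_1,\dots,V_N$. Put $Q=a_N(\max_jV_{n,j}-b_N)$ and define $Q^b$ likewise. If $N=1$, take $(a_N,b_N)=(1,0)$ and let $\Gamma$ be standard normal. If $N\to\infty$, take the usual constants for Gaussian maxima, $a_N=\sqrt{2\log N}\sim b_N$, and let $\Gamma$ be standard Gumbel.

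In the latter case our constructions have $(\log N)^{2-1/q}n^{1/q-1/2}=O(1)$, so the quantity $r$ in Lemma \ref{lem:boot} is $o(1/a_N)$. By that lemma and \eqref{eq:naz}, $Q$ converges in law to $\Gamma$, and so does $Q^b$ given the sample, in probability. For two independent groups the convergence is joint, with independent limits. For $N=1$ these are the ordinary central limit theorems.

\subsection{Rare Events}

\textbf{Case (b).} Set $\chi\equiv0$. Along a further subsequence, $\uc_nn^{1/2-1/q}$ is bounded or diverges.

Suppose first that $\uc_n\le K_2n^{1/q-1/2}$ with $K_2>0$. Fix a small $\eta>0$. Take $s=0$ and the single variable $U=Mn^{1/q}(\eta/n-R)$, where $R$ is Bernoulli with mean $\eta/n$. Then $E|U|^q\le2M^q$ and $\sigma_{P,j}\to1$.

With probability at least $1-\eta$, every observation has $R=0$. On this event the two moments have the same $\hat\sigma_{n,j}\le1$ and exactly opposite bootstrap processes. For large $M$, Chebyshev's inequality gives $\hat c_n(\theta)=\uc_n$ whenever $|\theta_2|\le1/2$. Averaging the two sample constraints yields
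\[
\sqrt n\theta_1\le\uc_n-M\eta n^{1/q-1/2}\le-K_2n^{1/q-1/2}
\]
once $M\eta\ge2K_2$. Hence coverage is at most $\eta+o(1)$.

Suppose next that $\uc_nn^{1/2-1/q}\to\infty$. By (b) there are integers $k\to\infty$ with $2\cdot4^k\le J$ and $k^{2-1/q}n^{1/q-1/2}\asymp\uc_n$. As $\uc_n$ is bounded, $k=o(n)$. Put
\[
N=2^k,\qquad\varsigma=k^{1-1/q}n^{1/q-1/2}\asymp\uc_n/k.
\]
Fix $x$ with $\Pr(\Gamma\le x)>1-\alpha$ and define $s$ by $s(b_N+x/a_N)=\uc_n$. Then $s/a_N\le C_0\varsigma$ for a constant $C_0$ that does not depend on $M$.

Let $R$, independent of the signs, equal each of $1,\dots,k$ with probability $1/(2n)$ and equal $0$ otherwise. For $j\le N$ and $A\subseteq\{1,\dots,k\}$, set
\[
U_{j,A}=sV_j+W_A,\qquad W_A=M(n/k)^{1/q}\Bigl(\frac{|A|}{2n}-1\{R\in A\}\Bigr).
\]
We have $E\max_A|W_A|^q\le M^q$, so the model is regular. Also $\operatorname{Var}W_A\le M^2\varsigma^2/k$. Lemma \ref{lem:reg}, applied to the $2\cdot4^k$ distinct moments, then gives $\varepsilon_n=O_P(\varsigma/\sqrt k)=o_P(\varsigma)$.

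The number of observations with $R\ne0$ is $k/2+o_P(k)$, and the corresponding bootstrap count is $O_P(k)$. Thus $\max_A(|W_{n,A}|+|W_A^b|)=O_P(\varsigma)$. Taking for $A$ the labels that are never observed gives
\[
\max_AW_{n,A}\ge M\varsigma\bigl(1/4-o_P(1)\bigr).
\]
In contrast, $\max_AW_A^b$ is at most $M\varsigma/k$ times the number of observations with $R\neq0$ that the bootstrap sample omits. Omission indicators are negatively correlated and have mean at most $\exp(-1)$. By Chebyshev's inequality,
\[
\max_AW_A^b\le M\varsigma\bigl(\exp(-1)/2+o_P(1)\bigr).
\]
Since $\exp(-1)/2<0.19$, \eqref{eq:boot} gives $\hat c_n(\theta)\le\uc_n+0.19M\varsigma$ w.p.a.1 at the relevant points, for large $M$. If some $\theta\in\cC_n$ has $\sqrt n\theta_1\ge-\varsigma$, then \eqref{eq:samp} implies
\[
(s/a_N)(Q-x)\le-(0.06M-1)\varsigma+o_P(\varsigma).
\]
Coverage is therefore at most $\Pr(\Gamma\le x-(0.06M-2)/C_0)+o(1)$, which is below $1-\alpha$ for large $M$.

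\subsection{Curvature}\label{sec:curv}

\textbf{Case (c).} Along a further subsequence, either $J$ is bounded and we take $N=1$, or $J\to\infty$ and we take $N=\lfloor J/4\rfloor$. Use two groups of signs $V_{lj}$, $l=1,2$, $j\le N$. Now $Q$, $Q^b$ and $\Gamma$ are vectors in $\R^2$.

Let $\Delta$ be the unit simplex in $\R^2$, with vertices $\mathbf e_1,\mathbf e_2$. Let $x_0$ be the $1-\alpha$ quantile of $\max_l\Gamma_l$. Because $\Gamma$ has a positive density, $\Pr(w'\Gamma\le x_0)>1-\alpha$ for every $w\in\Delta$. By compactness there is a small $\eta>0$ such that $x=x_0-4\eta$ satisfies
\[
\min_{w\in\Delta}\Pr(w'\Gamma\le x)>1-\alpha+\eta.
\]
If $N=1$, then $x_0>z_\alpha$ and we also arrange that $x\ge z_\alpha$. Fix $K_3$ with $\Pr(\|\Gamma\|>K_3)<\eta/3$.

Define $s\le1/2$ by $s(b_N+x/a_N)=\uc_n$, and put $\varsigma=s/a_N\asymp\uc_n/\log J$. By (c), $\sqrt n\varsigma/\rho_n^2$ is bounded. In \eqref{eq:family} take
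\[
U_{lj}=sV_{lj},\qquad\chi_{lj}(t)=M(\|t-v\mathbf e_l\|_2^2-v^2),\qquad v=\frac{K_3\varsigma}{M\rho_n}.
\]
Choose $M$ so large that $(M\rho_n)^{-2}<\eta/3$ and
\[
\sqrt nMv^2=\frac{K_3^2}{M}\cdot\frac{\sqrt n\varsigma}{\rho_n^2}\cdot\varsigma\le\eta\varsigma.
\]
Then $\sqrt n\chi_{lj}\ge-\eta\varsigma$. The model is regular, $\sigma_{P,j}=1$, and $\varepsilon_n=o_P(\varsigma)$ by (c) and Lemma \ref{lem:reg}. By \eqref{eq:samp}, $t=o_P(1)$ uniformly over $\theta\in\cC_n$ with $\sqrt n\theta_1\ge-1$.

For such $\theta$, let $w\in\Delta$ minimize $\|t-vw\|_1$. Then $v\|\mu-w\|_1\le2\|t-v\mu\|_1$ for all $\mu\in\Delta$. On $\{\|Q^b\|\le K_3\}$, the minimax theorem gives
\begin{align*}
\min_{\|\ell\|\le\rho_n}\max_l\{\varsigma Q_l^b+2M(t-v\mathbf e_l)'\ell\}
&=\max_{\mu\in\Delta}\{\varsigma\mu'Q^b-2M\rho_n\|t-v\mu\|_1\}\\
&\le\varsigma w'Q^b+\max_{\mu\in\Delta}\|\mu-w\|_1(\varsigma K_3-M\rho_nv)=\varsigma w'Q^b.
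\end{align*}
The conditional law of $Q^b$ converges uniformly over half-planes. So \eqref{eq:boot} shows that, w.p.a.1, all such $\theta$ have $\hat c_n(\theta)\le sb_N+\varsigma(x+\eta)$.

If some $\theta\in\cC_n$ has $\sqrt n\theta_1\ge-\eta\varsigma$, then \eqref{eq:samp} implies
\[
\max_lQ_l\le x+3\eta+o_P(1)=x_0-\eta+o_P(1).
\]
The limiting probability of this event is below $1-\alpha$. This completes part (I) of Theorem \ref{thm:iff}.

For part (II), it remains to consider subsequences with $\sqrt n/\rho_n^2$ bounded. Repeat the construction with $N=1$ and $s=\varsigma=1$. The term involving $Y$ and $\theta_2$ disappears, leaving two distinct moments, which are independent. Assumption \ref{as:eig} holds for them. Since $\uc_n\le x$, the bound on $\hat c_n$ and the conclusion are unchanged. \qed

\subsection{Proof of Proposition \ref{prop:kms}-(II)}

Let $\Theta=[-1,1]^2$ and $X\sim N(0,1)$, with the single equality $E[1\{X\le M\theta_2\}-1/2]=0$. The standardized population moment is smooth in $\theta$ and the indicators form a Donsker class, so the assumptions of KMS hold.

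Chebyshev's inequality gives $\hat c_n\le\alpha^{-1/2}$. By the Glivenko--Cantelli theorem, $\theta_2=o_P(1)$ uniformly on $\cC_n$. At $\theta_2=0$, the derivative of the standardized moment is $M\sqrt{2/\pi}$. Choose $M$ with $\rho M\sqrt{2/\pi}>\alpha^{-1/2}$. Near $\theta_2=0$, the linearized bootstrap equality then has an exact solution in the box with $P^*$-probability at least $1-\alpha$, so $\hat c_n(\theta)=0$ there. Membership in $\cC_n$ therefore requires the sample moment to vanish, which is impossible for odd $n$. Thus $\cC_n$ is empty w.p.a.1 along odd $n$. \qed

\section{Auxiliary Lemmas}\label{app:lem}

In Lemmas \ref{lem:clt} and \ref{lem:boot}, $W,W_1,\dots,W_n$ are i.i.d.\ centered vectors in $\R^N$ with arbitrary covariance $\Sigma$ and $E\|W\|^q\le B^q$. We write $S=n^{-1/2}\sum_iW_i$, $S^b$ for its centered bootstrap analog, and
\[
Z\sim N(0,\Sigma),\qquad\psi_y(z)=\max_k(z_k-y_k)_+,\qquad r=BL^{1-1/q}n^{1/q-1/2}.
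\]

\begin{lemma}\label{lem:clt}
If $L\ge\max\{1,\log(N+1)\}$, then $\sup_{y\in\R^N}|E\psi_y(S)-E\psi_y(Z)|\le C_qr$, where $C_q$ depends only on $q$.
\end{lemma}

\begin{proof}
By homogeneity, take $B=1$ and compare $\sum_iW_i$ with $\sqrt nZ$. With $\tau=(n/L)^{1/q}$, the required bound is $C_q\tau L$. Give every vector an additional coordinate, indexed by $0$ and equal to zero. Define
\[
F(z)=\tau\log\sum_{k=0}^N\exp\Bigl(\frac{z_k-y_k}{\tau}\Bigr),\qquad\pi_k(z)=\exp\Bigl(\frac{z_k-y_k-F(z)}{\tau}\Bigr).
\]
Then $0\le F-\psi_y\le\tau L$. For $s\ge0$, put $u_s(z)=EF(z+\sqrt sZ)$ and $p_k(z)=E\pi_k(z+\sqrt sZ)$. The $p_k$ sum to one. Each $\pi_k$ is log-concave, so each $p_k$ is log-concave by Pr\'ekopa's theorem.

\emph{Step 1: A Taylor remainder.} Fix $z$ and $w$. Regard $u_s$ and $p_k$ as functions of $t$ along the line $z+tw$, with dots denoting derivatives. Let $a=2\|w\|/\tau$ and $\mathcal I(t)=\sum_k\dot p_k^2/p_k$. Direct differentiation gives $\dot u_s=\sum_kw_kp_k$ and $|\dot p_k|\le ap_k$. Hence $\mathcal I\le a^2$ and $|\ddot u_s|\le a\|w\|$.

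Log-concavity gives $\ddot p_k\le\dot p_k^2/p_k$. Since $\sum_k\ddot p_k=0$, it follows that $\sum_k|\ddot p_k|\le2\mathcal I$. Therefore
\[
|\dddot u_s|\le2\|w\|\mathcal I,\qquad
|\dot{\mathcal I}|=\Bigl|\sum_k\Bigl(\frac{2\dot p_k\ddot p_k}{p_k}-\frac{\dot p_k^3}{p_k^2}\Bigr)\Bigr|\le5a\mathcal I.
\]
Write $\mathcal I_w=\mathcal I(0)$. If $\|w\|\le\tau$, then $\mathcal I(t)\le\exp(10)\mathcal I_w$ on $[0,1]$. If $\|w\|>\tau$, we use the bound on $\ddot u_s$ instead. Together these give
\begin{equation}\label{eq:rem}
\bigl|u_s(z+w)-u_s(z)-w'\nabla u_s(z)-\tfrac12w'\nabla^2u_s(z)w\bigr|
\le C\|w\|\mathcal I_w1\{\|w\|\le\tau\}+2\tau^{1-q}\|w\|^q.
\end{equation}

\emph{Step 2: Its expectation.} Let $0<s\le n$ and write $Z=\Sigma^{1/2}G$ with $G$ standard normal. Gaussian integration by parts gives
\[
\sqrt s\,\Sigma^{1/2}\nabla p_k(z)/p_k(z)=E[G\pi_k(z+\sqrt sZ)]/p_k(z)=:v_k.
\]
Jensen's inequality under the density $\pi_k/p_k$, together with $\pi_k\le1$, yields
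\[
\exp(\|v_k\|_2^2)\le E[\pi_k\exp(v_k'G)]/p_k\le\exp(\|v_k\|_2^2/2)/p_k.
\]
Thus $\|v_k\|_2^2\le2\log(1/p_k)$, and
\[
E\mathcal I_W=\frac1s\sum_kp_k\|v_k\|_2^2\le\frac2s\sum_kp_k\log\frac1{p_k}\le\frac{2L}s.
\]

Put $\gamma=\min\{1,1/(q-2)\}$, and recall that $\mathcal I_W\le4\|W\|^2/\tau^2$. If $q>3$, H\"older's inequality gives
\[
E[\|W\|\mathcal I_W]\le(E\mathcal I_W)^{1-\gamma}\bigl(E[\|W\|^{q-2}\mathcal I_W]\bigr)^\gamma\le(2L/s)^{1-\gamma}(4/\tau^2)^\gamma\le4\tau Ln^{-\gamma}s^{\gamma-1}.
\]
If $q\le3$, then $E[\|W\|\mathcal I_W1\{\|W\|\le\tau\}]\le4\tau^{1-q}$. In both cases $\tau^{1-q}=\tau L/n\le\tau Ln^{-\gamma}s^{\gamma-1}$. Hence \eqref{eq:rem} implies
\begin{equation}\label{eq:onestep}
\sup_z\bigl|Eu_s(z+W)-u_s(z)-\tfrac12\tr(\Sigma\nabla^2u_s(z))\bigr|\le\zeta(s):=C_q\tau Ln^{-\gamma}s^{\gamma-1}.
\end{equation}

\emph{Step 3: Replacement.} Let $\Pi_t$ be a compound Poisson process with unit rate and jumps distributed as $W$. The vector $\Pi_1$ is centered, has covariance $\Sigma$, and satisfies $E\|\Pi_1\|^q\le C_q$. After enlarging the constant, \eqref{eq:onestep} therefore also holds with $\Pi_1$ in place of $W$.

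Let $1\le s\le n-1$. Since $\partial_su_s=\frac12\tr(\Sigma\nabla^2u_s)$, the derivative of $t\mapsto Eu_{s+1-t}(z+\Pi_t)$ is the mean of the expression inside the absolute value in \eqref{eq:onestep}, evaluated at time $s+1-t$ and point $z+\Pi_t$. As $\zeta$ is nonincreasing, $|Eu_s(z+\Pi_1)-u_{s+1}(z)|\le\zeta(s)$. Combining the three bounds,
\[
\sup_z|Eu_s(z+W)-u_{s+1}(z)|\le3\zeta(s).
\]
For $s=0$ the left side is at most $E\|W\|+E\|Z\|\le C\sqrt L\le C\tau L$. Telescoping $Eu_s(W_1+\dots+W_{n-s})$ over $s=0,\dots,n$, and using $\sum_{s=1}^ns^{\gamma-1}\le n^\gamma/\gamma$, proves the lemma.
\end{proof}

\begin{lemma}\label{lem:boot}
Let all quantities other than $q$ depend on $n$, with $L\ge1$ and $\log N=O(L)$. Let $y\in\R^N$ and $e>0$ be nonrandom, with $r=o(e)$ and $\Pr(Z\le y+e)-\Pr(Z\le y-e)\to0$. Then
\[
P(S\le y)=\Pr(Z\le y)+o(1),\qquad P^*(S^b\le y)=\Pr(Z\le y)+o_P(1).
\]
\end{lemma}

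\begin{proof}
Let $h=e/3$. Since $1\{z\not\le y+h\}\le(\psi_y(z)-\psi_{y+h}(z))/h\le1\{z\not\le y\}$, Lemma \ref{lem:clt} gives, for every $y$,
\begin{equation}\label{eq:levy}
\Pr(Z\le y-h)-Cr/h\le P(S\le y)\le\Pr(Z\le y+h)+Cr/h.
\end{equation}
This proves the first claim.

Apply \eqref{eq:levy} given the sample, noting that $n^{-1}\sum_i\|W_i-\bar W\|^q=O_P(B^q)$. The comparison vector can be taken to be $\tilde S-\bar Wn^{-1/2}\sum_iG_i$, where $\tilde S=n^{-1/2}\sum_iG_iW_i$ and the $G_i$ are independent standard normal. By Lemma \ref{lem:clt}, $\|\bar W\|=O_P((B\sqrt L+r)/\sqrt n)=o_P(h)$. Hence
\[
P^*(\tilde S\le y-2h)-o_P(1)\le P^*(S^b\le y)\le P^*(\tilde S\le y+2h)+o_P(1).
\]

We finish with the device of Hoeffding (1952). Let $\tilde S'$ use an independent set of multipliers $G_i'$, and let $y'=y\pm2h$. The first two moments of $P^*(\tilde S\le y')$ are $P(\tilde S\le y')$ and $P(\tilde S\le y',\tilde S'\le y')$. The vectors $(G_iW_i,G_i'W_i)$ are i.i.d.\ and centered, have covariance $\operatorname{diag}(\Sigma,\Sigma)$, and have envelope of $L^q$ norm at most $C_qB$. By \eqref{eq:levy}, the two moments equal $\Pr(Z\le y)+o(1)$ and $\Pr(Z\le y)^2+o(1)$. The variance vanishes, which proves the second claim.
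\end{proof}

\begin{lemma}\label{lem:anti}
Let $Z$ be any centered Gaussian vector in $\R^N$, let $\min_ky_k\ge c>0$, and let $h>0$. Then, for a universal constant $C$,
\[
\Pr(Z\le y+h)-\Pr(Z\le y)\le Ch\log(N+1)/c.
\]
\end{lemma}

\begin{proof}
Nazarov's inequality (Chernozhukov, Chetverikov and Kato, 2017) states that if all coordinates have standard deviation at least $\underline\sigma>0$, then for every $y$,
\begin{equation}\label{eq:naz}
\Pr(Z\le y+h)-\Pr(Z\le y)\le h(\sqrt{2\log N}+2)/\underline\sigma.
\end{equation}
Let $H=\sqrt{2\log(N+1)}>1$ and apply \eqref{eq:naz} to the coordinates with standard deviation at least $c/H$. Every other coordinate is either identically zero or has density at most $(H/c)\exp(-H^2/2)$ on $[c,\infty)$. By a union bound, these coordinates contribute at most $hH/c$.
\end{proof}

\begin{lemma}\label{lem:reg}
In a regular model with $r_n=O(1)$, $\max_j|\hat\sigma_{n,j}(\theta)/\sigma_{P,j}(\theta)-1|=O_\cP(r_n/\sqrt{L_n})$, and Assumption \ref{as:osc} holds with $\omega_n=\rho_n\sqrt{L_n/n}+r_n$. Consequently $\delta_n=O(\rho_n^2/\sqrt n+r_n)$.
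\end{lemma}

\begin{proof}
Write $L=L_n$ and $\tau=B_n(n/L)^{1/q}$, so that $r_n=\tau L/\sqrt n$. Since $r_n=O(1)$, eventually $L\le n$ and $L/\sqrt n\le r_n$.

The variables $\xi_j^21\{\|\xi\|\le\tau\}$ are bounded by $\tau^2$ and have variance at most $\tau^2$. The remainder satisfies $E[\|\xi\|^21\{\|\xi\|>\tau\}]\le B_n^q\tau^{2-q}=\tau^2L/n$. By Lemma \ref{lem:clt}, the squared sample means of the $\xi_j$ are uniformly $O_\cP(L/n)$. Bernstein's and Markov's inequalities now give
\[
\max_j|\hat\sigma_{n,j}^2(\theta)/\sigma_{P,j}^2(\theta)-1|=O_\cP\bigl(\tau\sqrt{L/n}+\tau^2L/n\bigr)=O_\cP(r_n/\sqrt L).
\]
The ratio $\hat\sigma_{n,j}/\sigma_{P,j}$ is the sample standard deviation of $m_j/\sigma_{P,j}$. It is therefore Lipschitz in $\theta$ with constant $(n^{-1}\sum_iF_P(X_i)^2)^{1/2}=O_\cP(1)$, and it varies by $O_\cP(\rho_n/\sqrt n)$ over $\cN_n(\theta)$.

Next consider the functions $m_j(\cdot,\vartheta)/\sigma_{P,j}(\vartheta)-m_j(\cdot,\theta)/\sigma_{P,j}(\theta)$, for $j\le J$ and $\vartheta\in\cN_n(\theta)$. This class has envelope $F_P\rho_n/\sqrt n$. Under any probability measure, its $L^2$ covering number at $\varepsilon\le1$ times the envelope norm is at most $J(3/\varepsilon)^d$. The expected supremum of an empirical process is at most a constant times the uniform entropy integral times the $L^2$ norm of the envelope (van der Vaart and Wellner, 1996, Theorem 2.14.1). Applying this under $P$ and under the empirical distribution bounds both oscillations in Assumption \ref{as:osc} by $O_\cP(\rho_n\sqrt{L/n})$.

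Finally, $2\rho_n\sqrt{L/n}\le(\rho_n^2+L)/\sqrt n\le\rho_n^2/\sqrt n+r_n$, which gives the bound on $\delta_n$.
\end{proof}

\end{document}
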